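\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[bookmarks]{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[pro]{Remark}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{exa}[pro]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}

\title[Poincar\'e inequality on subanalytic sets]{An elementary proof of Poincar\'e inequality on subanalytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poincar\'e inequality, subanalytic sets, cell decomposition, Sobolev spaces}

\begin{document}

\begin{abstract}
A. Valette and G. Valette proved that the inequality $\|u-u_\Omega\|_p\le C\|\nabla u\|_p$ holds on every bounded connected open subanalytic set $\Omega\subset\R^n$, for all $p\in[1,\infty)$. We give a short proof that needs from subanalytic geometry only cell decomposition, definable choice, and Puiseux expansions in one variable.
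\end{abstract}
\maketitle

\section{Introduction}

A bounded connected open set $\Omega\subset\R^n$ satisfies the Poincar\'e (or Poincar\'e--Wirtinger) inequality with exponent $p\in[1,\infty)$ if, for some constant $C$ and all $u\in W^{1,p}(\Omega)$,
$$\|u-u_\Omega\|_p\le C\|\nabla u\|_p,\qquad\text{where } u_\Omega:=\frac1{|\Omega|}\int_\Omega u .$$
This is classical for convex or Lipschitz domains, and false for general ones \cite{m}.

A. Valette and G. Valette \cite{vv} showed that it holds whenever $\Omega$ is subanalytic. Their proof starts from the Lipschitz Conic Structure Theorem \cite{gvp,livre}, a substantial result obtained by the techniques of Lipschitz triangulations \cite{vlt}, and builds from it a family of arcs joining all pairs of points of $\Omega$. The later embedding theorems of \cite{gvs,gvm} rest on the same result. Related inequalities, for functions smooth up to the boundary, are due to Bos and Milman \cite{bosm}.

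In this note we prove the theorem of \cite{vv} directly from the textbook properties of subanalytic sets. No conic structure, triangulation, preparation theorem or resolution of singularities is used. The idea is to write the Lebesgue measure of $\Omega$ as a superposition of Lipschitz images of the unit cube, indexed by a parameter $\lambda$ in a bounded part of $(0,\infty)^n$, the cube of index $\lambda$ having Jacobian at least $\lambda_1\cdots\lambda_n$. By differentiating in $\lambda$ at a maximum point, we show that the mean over this cube of a function $w$ with small support is at most $C(\lambda_1\cdots\lambda_n)^{\ep-1}\|\nabla w\|_1$, with $\ep>0$. This bound is integrable in $\lambda$, and the inequality follows.

Several ingredients are borrowed, and are proved below for completeness. Lemma \ref{lem_band} is a weak form of the decomposition into L-regular cells, and its proof is Kurdyka's \cite{k,kp}. Lemma \ref{lem_vector} is modelled on \L ojasiewicz's gradient inequality (compare \cite{kgrad}), and uses a chain rule argument from the proof of the Yomdin--Gromov lemma \cite{bn}. The penalization in Lemma \ref{lem_small} is a standard device, as in Ekeland's principle, and so is the final truncation \cite{m}. To our knowledge, what is new is the superposition formula (Proposition \ref{pro_cubes}) and its use through a maximum principle.

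Section \ref{sect_sub} lists the facts that we take for granted and constructs the cubes. In Section \ref{sect_poinc} we prove two lemmas and then the inequality (Theorem \ref{thm_main}).

We write $\|\cdot\|$ for Euclidean and operator norms, $|E|$ for the Lebesgue measure of $E$, and
$$Q_n:=(0,1)^n,\qquad v(\lambda):=\lambda_1\cdots\lambda_n\quad(\lambda\in\R^n).$$
For $n=0$, the cube is a point of mass $1$ and $v=1$. Jacobians are taken in absolute value.

\section{Subanalytic sets}\label{sect_sub}

A subset of $\R^n$ is {\bf semi-analytic} if, near each point of $\R^n$, it is described by finitely many analytic equations and inequalities. It is {\bf subanalytic} if, near each point of $\R^n$, it is the projection of a relatively compact semi-analytic set \cite{bm}.

\begin{dfn}
A subset of $\R^m$ is {\bf definable} (or globally subanalytic) if its image under $x\mapsto x/\sqrt{1+\|x\|^2}$ is subanalytic. A map is definable if its graph is. A {\bf band} over an open definable set $D\subset\R^{m-1}$ is a set
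$$\{(y,s)\in D\times\R: f(y)<s<g(y)\},$$
where $f<g$ are definable $C^1$ functions on $D$. An {\bf open cell} of $\R^m$ is a band over an open cell of $\R^{m-1}$, the only open cell of $\R^0$ being $\R^0$. All our cells will be bounded.
\end{dfn}

Bounded subanalytic sets are definable. So is every set described from definable sets by polynomial inequalities, Boolean operations and quantifiers; this covers derivatives, suprema and infima of definable functions. We shall use the following three standard facts \cite{vd86,vd,vdm}.

\begin{enumerate}[(A)]
\item {\it Cell decomposition.} Let $A\subset\R^m$ be bounded and definable. Up to a negligible nowhere dense set, its projection to $\R^{m-1}$ is a finite disjoint union of open cells $D$ with the following property: there are definable $C^1$ functions $\zeta_1<\dots<\zeta_l$ on $D$ such that $A\cap(D\times\R)$ is the union of some of their graphs and of some of the bands between consecutive graphs. In particular, up to a negligible nowhere dense set, $A$ is a finite disjoint union of open cells.

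\item {\it Definable choice.} If $A\subset\R\times\R^m$ is definable and its fibers $A_t$ are nonempty for $0<t<t_0$, there is a definable map $a$ on $(0,t_0)$ with $a(t)\in A_t$.

\item {\it Puiseux expansion.} A definable function $h$ on $(0,t_0)$ is given for small $t$ by a convergent series $\sum_{i\ge i_0}c_it^{i/q}$, with $i_0\in\mathbb Z$ and $q$ a positive integer. Hence $h$ is $C^1$ for small $t$ and, as $t\to0$:
\begin{itemize}
\item if $h$ is bounded, then $th'(t)\to0$;
\item if $h>0$, then $th'(t)/h(t)$ stays bounded;
\item if $h(t)\to0$, then eventually $|h(t)|<t^\ep$, for some $\ep>0$.
\end{itemize}
\end{enumerate}

In the rest of this section, points of $\R^k\times\R^n$ are written $(z,x)$, with $x=(x',x_n)$, and $A_z:=\{x:(z,x)\in A\}$. The parameter $z$ is only there for the sake of an induction.

\begin{lem}\label{lem_band}
Let $A\subset\R^k\times\R^n$ be bounded and definable, $n\ge1$. Up to a negligible set, $A$ is a finite disjoint union of sets each of which is, after an orthogonal change of the variable $x$, a band
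\begin{equation}\label{eq_band}
\{(z,x',x_n):(z,x')\in D,\ f(z,x')<x_n<g(z,x')\}
\end{equation}
with $\pa_{x'}f$ and $\pa_{x'}g$ bounded on $D$.
\end{lem}

\begin{proof}
By compactness, there is $c>0$ such that for any unit vectors $a_1,\dots,a_{2n}$ of $\R^n$, some unit vector $e$ satisfies $|\langle e,a_i\rangle|\ge2c$ for all $i$.

An open cell $E$ is given by conditions
$$z\in Z,\qquad f_i(z,x_1,\dots,x_{i-1})<x_i<g_i(z,x_1,\dots,x_{i-1})\quad(1\le i\le n).$$
If $h$ is one of the $2n$ functions $x_i-f_i$, $x_i-g_i$, we call $\{h=0\}$ a {\it wall} of $E$ and set $\nu_h:=\nabla_xh/\|\nabla_xh\|$. A point $(z,x)\in\pa E$ with $z\in Z$ lies on a wall, as one sees from the first $i$ for which the above inequalities fail.

We may assume that $A$ is an open cell $E$ for which each $\nu_h$ stays within distance $c$ of a constant unit vector. Indeed, split $A$ into open cells by (A). The two vectors $\nu_h$ with $i=n$ depend only on $(z,x')$, so the base of each cell splits into finitely many definable sets over which they are as required. Then treat these subsets of $\R^k\times\R^{n-1}$ in the same way, with the same $c$, and so on down to $i=1$.

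There is now a unit vector $e$ with $|\langle e,\nu_h\rangle|\ge c$ for all $h$. Take orthonormal coordinates on $\R^n$ with $e$ as last vector, apply (A) to $E$, and merge the adjacent pieces of $E$ over each $D$. As $E$ is open, we obtain bands (\ref{eq_band}) for which the graphs of $f$ and $g$ lie in $\pa E\cap(Z\times\R^n)$, hence in the union of the walls. The walls being definable, (A) shows that near each point of a dense subset of $D$, the graph of $f$ lies in a single wall. Differentiating $h(z,x',f(z,x'))=0$ gives $\|\pa_{x'}f\|\le1/c$ there, and thus on all of $D$ by continuity. The same applies to $g$.
\end{proof}

\begin{pro}\label{pro_cubes}
Let $A\subset\R^k\times\R^n$ be bounded and definable. There are finitely many bounded open cells $\Lambda_j\subset\R^k\times(0,\infty)^n$ and definable $C^1$ maps $\Phi_j:\Lambda_j\times Q_n\to\R^n$ such that:
\begin{enumerate}[(i)]
\item for each $(z,\lambda)\in\Lambda_j$, the map $\xi\mapsto\Phi_j(z,\lambda,\xi)$ is an injection of $Q_n$ into $A_z$ with Jacobian at least $v(\lambda)$;
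\item $\pa_\xi\Phi_j$ is bounded on $\Lambda_j\times Q_n$;
\item for every Borel function $w\ge0$ on $A$,
$$\int_Aw=\sum_j\int_{\Lambda_j}\int_{Q_n}w\big(z,\Phi_j(z,\lambda,\xi)\big)\,d\xi\,dz\,d\lambda .$$
\end{enumerate}
\end{pro}

\begin{proof}
We argue by induction on $n$, for all $k$ at once. The case $n=0$ is (A). For $n\ge1$, we may assume that $A$ is a band (\ref{eq_band}) as in Lemma \ref{lem_band}. Set $f_s:=(1-s)f+sg$, and turn the thickness of the band into a new parameter:
$$A':=\{(z,\lambda_1,x')\in\R^{k+1}\times\R^{n-1}:(z,x')\in D,\ 0<\lambda_1<(g-f)(z,x')\}.$$
The induction hypothesis applied to $A'$ gives cells $\Lambda_j$ and maps $\Psi_j(z,\lambda,\xi')$, where $\lambda=(\lambda_1,\dots,\lambda_n)$ and $\xi'\in Q_{n-1}$. Put
$$\Phi_j(z,\lambda,\xi',\xi_n):=\big(x',f_{\xi_n}(z,x')\big),\qquad\text{where }x':=\Psi_j(z,\lambda,\xi').$$
This map is injective in $\xi$ and takes values in $A_z$. Its Jacobian is that of $\Psi_j$ times $(g-f)(z,x')$, and $(g-f)(z,x')>\lambda_1>0$ because $(z,\lambda_1,x')\in A'$. This gives (i), and (ii) follows from the chain rule. Finally,
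$$\int_Aw=\int_D(g-f)\int_0^1w(z,x',f_s)\,ds\,dz\,dx'=\int_{A'}\int_0^1w(z,x',f_s)\,ds\,dz\,d\lambda_1\,dx',$$
so that (iii) for $A$ follows from (iii) for $A'$.
\end{proof}

\begin{exa}
For the cusp $\{(x,y):0<x<1,\ 0<y<x^2\}$, with $k=0$, one map suffices. Here $\Lambda=\{\lambda:0<\lambda_1<1,\ 0<\lambda_2<1-\sqrt{\lambda_1}\}$ and
$$\Phi(\lambda,\xi)=(x,\xi_2x^2),\qquad x=\sqrt{\lambda_1}+\xi_1(1-\sqrt{\lambda_1}).$$
The cube of index $\lambda$ is the part of the cusp where the thickness exceeds $\lambda_1$.
\end{exa}

\section{Poincar\'e inequality}\label{sect_poinc}

As usual, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, and $W^{1,p}(\Omega)$ consists of the functions of $L^p(\Omega)$ whose distributional gradient is in $L^p(\Omega)$. We use two classical facts, valid for $1\le p<\infty$: smooth functions on $\Omega$ are dense in $W^{1,p}(\Omega)$, and Poincar\'e inequality holds on cubes and balls \cite{m}.

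Let $\Omega\subset\R^n$ be bounded, open and subanalytic, and write $Q:=Q_n$. Apply Proposition \ref{pro_cubes} to $A=\Omega$, with $k=0$, and let $\Phi:\Lambda\times Q\to\Omega$ be any one of the resulting maps. We fix a definable $C^1$ function $\rho:\Lambda\to(0,1]$ such that $\{\rho\ge r\}$ is compact for all $r>0$. For instance, if the cell $\Lambda$ is given by the inequalities $f_i<\lambda_i<g_i$, the functions $\tau_i:=(\lambda_i-f_i)/(g_i-f_i)$ define a diffeomorphism of $\Lambda$ onto $Q$, and we can take $\rho:=\prod_i\tau_i(1-\tau_i)$.

The first lemma says that when $v(\lambda)$ is small, we can increase it at unit logarithmic rate while moving the cube very slowly. The condition on $\rho$ will take care of the noncompactness of $\Lambda$.

\begin{lem}\label{lem_vector}
There are $\ep,\delta\in(0,1)$ such that for each $\lambda\in\Lambda$ with $v(\lambda)<\delta$, some $X\in\R^n$ satisfies
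\begin{equation}\label{eq_adm}
d_\lambda v(X)=v(\lambda),\qquad|d_\lambda\rho(X)|\le\frac{\rho(\lambda)}{v(\lambda)},
\end{equation}
as well as $\|\pa_\lambda\Phi(\lambda,\xi)X\|\le v(\lambda)^\ep$ for all $\xi\in Q$.
\end{lem}

\begin{proof}
If $\inf_\Lambda v>0$ there is nothing to prove. Otherwise, $\Lambda$ being connected, $v$ takes every small value $t>0$ on it. Consider the definable functions
$$\sigma(\lambda):=\min\Big(1,\ \inf_X\,\sup_{\xi\in Q}\|\pa_\lambda\Phi(\lambda,\xi)X\|\Big),\qquad S(t):=\sup_{v(\lambda)=t}\sigma(\lambda),$$
where $X$ runs over the vectors satisfying (\ref{eq_adm}), and $\inf\emptyset=\infty$. By (C), it is enough to show that $S(t)\to0$ as $t\to0$.

By (B), there is a definable arc $\lambda(t)$ in $\Lambda$ with $v(\lambda(t))=t$ and $\sigma(\lambda(t))\ge S(t)/2$. For small $t$, the vector $X(t):=t\lambda'(t)$ satisfies (\ref{eq_adm}). Indeed, $dv(X(t))=t$, while $|d\rho(X(t))|/\rho$ is bounded by (C), hence at most $1/t$. It thus suffices to prove that
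$$\sup_{\xi\in Q}\|\pa_\lambda\Phi(\lambda(t),\xi)X(t)\|\to0 .$$
If not, this supremum exceeds some $c>0$ for all small $t$, since a definable subset of $\R$ is a finite union of points and intervals. By (B), there is then a definable arc $\xi(t)$ in $Q$ with $\|\pa_\lambda\Phi(\lambda(t),\xi(t))X(t)\|>c$. Setting $y(t):=\Phi(\lambda(t),\xi(t))$, we have
$$\pa_\lambda\Phi(\lambda(t),\xi(t))X(t)=ty'(t)-\pa_\xi\Phi(\lambda(t),\xi(t))\,t\xi'(t).$$
As $y$, $\xi$ and $\pa_\xi\Phi$ are bounded, the right-hand side tends to $0$ by (C), a contradiction.
\end{proof}

Decreasing $\ep$ and $\delta$, we may take them to be the same for all the maps $\Phi_j$.

\begin{lem}\label{lem_small}
There is a constant $C$ such that $\|w\|_1\le C\|\nabla w\|_1$ for every bounded $C^1$ function $w\ge0$ on $\Omega$ with $|\{w>0\}|\le\delta/2$.
\end{lem}

\begin{proof}
Assume that $G:=\|\nabla w\|_1$ is finite. We claim that
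\begin{equation}\label{eq_claim}
v(\lambda)^{1-\ep}\int_Qw(\Phi(\lambda,\xi))\,d\xi\le CG\qquad\text{for all }\lambda\in\Lambda,
\end{equation}
with $C$ independent of $w$ and $\lambda$. Since $v^{\ep-1}$ is integrable on bounded subsets of $(0,\infty)^n$, the lemma will then follow from Proposition \ref{pro_cubes}(iii). Note that, by Proposition \ref{pro_cubes}(i), every Borel function $\psi\ge0$ on $\Omega$ satisfies
\begin{equation}\label{eq_change}
\int_Q\psi(\Phi(\lambda,\xi))\,d\xi\le\frac1{v(\lambda)}\int_\Omega\psi .
\end{equation}

Suppose first that $v(\lambda)\ge\delta$, and let $\tilde w:=w(\Phi(\lambda,\cdot))$. By (\ref{eq_change}), applied to the indicator function of $\{w>0\}$, the function $\tilde w$ vanishes on at least half of $Q$. Poincar\'e inequality on $Q$, the boundedness of $\pa_\xi\Phi$, and (\ref{eq_change}) therefore give
$$\int_Q\tilde w\le2\int_Q|\tilde w-\tilde w_Q|\le C'\int_Q\|\nabla\tilde w\|\le\frac{C''G}{v(\lambda)}.$$
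Thus (\ref{eq_claim}) holds for such $\lambda$, with the constant $C_0:=C''\delta^{-\ep}$.

For the general case, fix a compact set $K\subset Q$ and consider the bounded $C^1$ function
$$F(\lambda):=v(\lambda)^{1-\ep}\int_Kw(\Phi(\lambda,\xi))\,d\xi .$$
We have to bound $M:=\sup_\Lambda F$ independently of $K$, and may assume $M>0$. For each $\eta>0$, the function $F\rho^\eta$ attains its maximum at some point $\lambda_\eta$ of the open set $\Lambda$. Since $F(\lambda_\eta)\ge F(\lambda)\rho(\lambda)^\eta$ for every $\lambda$, we have $F(\lambda_\eta)\to M$ as $\eta\to0$. Because $F\le v^{1-\ep}\sup w$, it follows that $v(\lambda_\eta)$ stays bounded away from $0$ as $\eta\to0$.

If $v(\lambda_\eta)\ge\delta$, we know that $F(\lambda_\eta)\le C_0G$. Otherwise, let $X$ be the vector given by Lemma \ref{lem_vector} at $\lambda_\eta$. At this point, by (\ref{eq_change}),
$$dF(X)=(1-\ep)F+v^{1-\ep}\int_K\langle(\nabla w)\circ\Phi,\ \pa_\lambda\Phi\,X\rangle\,d\xi\ \ge\ (1-\ep)F-G.$$
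On the other hand, $\lambda_\eta$ is a critical point of $F\rho^\eta$, so that $dF(X)=-\eta F\,d\rho(X)/\rho\le\eta M/v$. Hence
$$(1-\ep)F(\lambda_\eta)\le G+\frac{\eta M}{v(\lambda_\eta)} .$$
Letting $\eta\to0$, we obtain $M\le\max\big(C_0,\frac1{1-\ep}\big)G$. This proves (\ref{eq_claim}).
\end{proof}

It remains to remove the restriction on the support, which is where connectedness is used.

\begin{thm}\label{thm_main}
Let $\Omega\subset\R^n$ be a bounded connected open subanalytic set and let $p\in[1,\infty)$. There is $C>0$ such that every $u\in W^{1,p}(\Omega)$ satisfies
$$\|u-u_\Omega\|_p\le C\|\nabla u\|_p .$$
\end{thm}

\begin{proof}
Choose a connected finite union of open balls $U\subset\Omega$ with $|\Omega\setminus U|\le\delta/4$: cover a large compact subset of $\Omega$ by balls, and then cover paths joining their centers. Poincar\'e inequality passes from two overlapping bounded open sets to their union, by comparing the two means on the intersection. It therefore holds on $U$, with some constant $C_U$.

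We may assume that $u$ is smooth and nonconstant, and normalize it so that $u_U=0$ and $\|\nabla u\|_p=1$. Let $T:=C_U(4/\delta)^{1/p}$. By Chebyshev's inequality,
$$|\{|u|>T\}|\le|\Omega\setminus U|+(C_U/T)^p\le\delta/2 .$$
Let $\theta\ge0$ be a bounded $C^1$ function on $\R$ that vanishes on $[-T,T]$ and satisfies $|\theta'|\le1$. Lemma \ref{lem_small}, applied to $w=\theta(u)^p$, and H\"older's inequality give
$$\|\theta(u)\|_p^p\le Cp\int_\Omega\theta(u)^{p-1}\|\nabla u\|\le Cp\,\|\theta(u)\|_p^{p-1},$$
whence $\|\theta(u)\|_p\le Cp$. Letting $\theta(s)$ tend pointwise to $\max(|s|-T,0)$, we get from Fatou's lemma that $\|u\|_p\le Cp+T|\Omega|^{1/p}$. This bound is independent of $u$, and $\|u-u_\Omega\|_p\le2\|u\|_p$.
\end{proof}

\begin{rem}
Facts (A) and (B), and the consequences of (C) that we listed, hold in every polynomially bounded o-minimal structure on the real field \cite{vdm}. The proof thus applies word for word to domains definable in such a structure, an extension already pointed out in \cite{vv}.
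\end{rem}

\begin{rem}
The case $p=\infty$ is easier. By Lemma \ref{lem_band} with $k=0$ and induction on $n$, there are finitely many $C^1$ maps $Q\to\Omega$ with bounded derivative whose images have dense union. The continuous representative of $u\in W^{1,\infty}(\Omega)$ has oscillation at most $C\|\nabla u\|_\infty$ on the closure in $\Omega$ of each image. As $\Omega$ is connected, the same holds on $\Omega$ with a larger constant.
\end{rem}

\end{document}
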